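\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\Q{{\mathbb Q}}
\newcommand\GG{\Gamma}
\newcommand\Ld{\Lambda}
\newcommand\cA{{\mathcal A}}
\newcommand\cH{{\mathcal H}}
\newcommand\ssm{\smallsetminus}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\aut{\operatorname{Aut}}
\newcommand\out{\operatorname{Out}}
\newcommand\Hom{\operatorname{Hom}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Polynomial and exact forms of the congruence subgroup property for the hyperelliptic modular group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Pi_{g,n}$ be the fundamental group of a hyperbolic surface of genus $g$ with $n$ punctures, $\GG_{g,n}$ its Teichm\"uller modular group and $H_{g,n}$ the hyperelliptic subgroup. By work of Boggi, every finite quotient of $H_{g,n}$ is detected by the outer action on some finite quotient of $\Pi_{g,n}$.

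We strengthen this in two ways. For $n\geq 1$, a quotient of order $m$ is detected by one linear representation of $\Pi_{g,n}$ over $\F_2$ of dimension polynomial in $m$, and polynomial growth is necessary. For all $n$, every finite index subgroup of $H_{g,n}$ is exactly the stabilizer of an alternating quotient of $\Pi_{g,n}$. The second statement holds for all congruence subgroups of $\GG_{g,n}$, in every genus.
\end{abstract}

\section{Introduction}

Fix $g$ and $n$ with $2g-2+n>0$. We write $S_{g,n}$ for a closed oriented surface $S_g$ of genus $g$ minus points $P_1,\ldots,P_n$, $\Pi_{g,n}$ for its fundamental group, and $\GG_{g,n}$ for its Teichm\"uller modular group, that is, its pure mapping class group. A subgroup of finite index is called a {\it level}. The {\it geometric level} attached to a finite index characteristic subgroup $K$ of $\Pi_{g,n}$ is
$$\GG^K:=\ker\big(\GG_{g,n}\to\out(\Pi_{g,n}/K)\big).$$
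A {\it congruence subgroup} is one which contains a geometric level. The {\it congruence subgroup problem} asks whether all levels are of this kind.

For $g\geq 2$, let $H_g$ be the centralizer in $\GG_g$ of a hyperelliptic involution $\iota$, and let $H_{g,n}$ be its inverse image in $\GG_{g,n}$. Put $H_{1,n}:=\GG_{1,n}$. This {\it hyperelliptic modular group} is the fundamental group of the moduli stack $\cH_{g,n}$ of $n$-pointed hyperelliptic complex curves. Its geometric levels are the groups $H_{g,n}\cap\GG^K$. Note that $H_{2,n}=\GG_{2,n}$.

The problem has a positive answer in genus $0$ and $1$ (\cite{DDH}, \cite{Asada}). The main theorem of Boggi's paper \cite{B1} gives a positive answer for $H_{g,n}$ when $n\geq 1$. The closed case is contained in Theorem~1.4 of \cite{B2}, and \cite{B3} treats centralizers of other finite subgroups. For $\GG_{g,n}$ with $g\geq 3$ the problem is open; see \cite{Wilton} for a conditional solution. A positive answer raises two further questions. How large must the quotient of $\Pi_{g,n}$ be? Which quotients are needed, and can the given level be obtained exactly?

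Concerning size, explicit bounds for $\aut(F_2)$ are in \cite{BER} and \cite{BEL}. We know of no bound in the literature for $g\geq 2$. Let $\Pi^{[r]}$ be the intersection of the kernels of all homomorphisms $\Pi_{g,n}\to\GL_r(\F_2)$, and let $H^{[r]}$ be the corresponding geometric level of $H_{g,n}$. Our first result is that, for $n\geq 1$, {\it every normal level of $H_{g,n}$ of index $m$ contains $H^{[r]}$ for some $r\leq m^C$}, where $C$ depends only on $g$ and $n$. In fact one representation suffices, so the level is detected by a quotient of $\Pi_{g,n}$ of order at most $2^{m^{2C}}$. The bound on $r$ is optimal up to the value of $C$. The proof does not use the theorem of \cite{B1}.

Concerning exactness, Ellenberg and McReynolds \cite{EM} showed that a finite index subgroup of $\GG_{1,1}=\SL_2(\Z)$ is the stabilizer of a finite cover if it contains $-1$ and is trivial modulo $2$. Finite simple quotients stabilized by the whole modular group were found in \cite{FL} for closed surfaces and in \cite{CLT}, \cite{Hanany} for $\Pi_{1,1}$. Our second result is that {\it every congruence subgroup of $\GG_{g,n}$ is the stabilizer of the kernel of an epimorphism $\Pi_{g,n}\to A_N$}, for infinitely many $N$. Hence the same is true of every level of $H_{g,n}$, and the profinite completion of $H_{g,n}$ already acts faithfully on the set of alternating quotients of $\Pi_{g,n}$.

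The precise statements are Theorems~\ref{exact} and~\ref{main}. We do not settle the congruence subgroup problem for $\GG_{g,n}$ with $g\geq 3$. Nor do we find the best exponent $C$, or a bound for $n=0$.

From \cite{B1} we take the idea of comparing two lifts of a mapping class by means of the hyperelliptic involution. The splittings along a boundary component go back to Matsumoto \cite{Matsu}; see also \cite{Kent}. We replace the profinite centralizer theorems by statements about representations of controlled dimension. One of them uses the map $v\mapsto v\otimes v$, familiar from Smith theory. The alternating quotients come from the Kodaira--Parshin construction and an argument of Dunfield and Thurston \cite{DT}, which uses the classification of finite simple groups. Standard facts on mapping class groups can be found in \cite{FM}.

\section{The congruence subgroups of $\GG_{g,n}$}

We identify the fundamental group of a hyperbolic surface with the point-pushing subgroup of the mapping class group of the pointed surface. Conjugation then gives the natural action on the fundamental group. An element $\gamma$ is obtained by dragging the base point around $\gamma^{\pm1}$; the sign depends on conventions and will play no role.

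We use Hall's lemma \cite{Hall} in the following form. If $J_1,\ldots,J_s$ are distinct normal subgroups of a group $A$ with non-abelian finite simple quotients, then $A\to\prod A/J_i$ is onto, and the $J_i$ are the only maximal normal subgroups containing $\bigcap J_i$.

The next two lemmas adapt \S\S6--7 of \cite{DT} to a surface with one branch point.

\begin{lemma}\label{stable}
Let $G$ be a finite group with $H_2(G,\Z)=0$, let $c\in G$, and let $\Sigma_h$ be a compact oriented surface of genus $h$ with one boundary component. For large $h$, the mapping class group of $\Sigma_h$ has at most one orbit on the epimorphisms $\pi_1(\Sigma_h)\to G$ which take the boundary loop to $c$.
\end{lemma}

\begin{proof}
Let $O_h$ be the finite set of orbits. Adding a handle on which the homomorphism is trivial defines a map $O_h\to O_{h+1}$. It suffices to show that this map is onto for large $h$, and that any two elements of $O_h$ have the same image in some $O_{h'}$.

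Suppose a tube is attached to a connected surface $\Sigma'$, and its meridian is killed by the homomorphism. Sliding a foot of the tube around a loop of $\Sigma'$ multiplies the value of its longitude by the value of that loop. So, if the longitude has value in the image of $\pi_1(\Sigma')$, the tube can be turned into a trivial handle.

A surface of genus at least $|G|$ contains a disc with $|G|$ holes whose complement is connected. Let $c_1,\ldots,c_{|G|}$ be the standard loops around the holes. Two of the products $c_1\cdots c_j$, for $0\leq j\leq|G|$, have the same value. Hence a non-separating simple curve $c_{i+1}\cdots c_j$ is killed. If $h\geq 2|G|$, we may cut and repeat, and so present $\Sigma_h$ as a connected surface with $|G|$ tubes whose meridians are killed. When the tubes are added one at a time, the image in $G$ cannot grow at every step. One tube can therefore be made trivial. This proves surjectivity.

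Two epimorphisms with the same boundary value give a map from the double of $\Sigma_h$ to $BG$. Since $H_2(G,\Z)=0$, this map extends over a compact connected oriented $3$-manifold. View it as a cobordism, relative to the boundary, between the two copies of $\Sigma_h$, built from $1$-handles followed by $2$-handles. The middle surface is obtained from either end by attaching tubes whose meridians are killed. Both homomorphisms are onto, so in each case all tubes can be made trivial. This gives a common stabilization.
\end{proof}

Let $G_0:=\SL_2(\F_8)$. This group is simple, has trivial Schur multiplier and has a single class of involutions. For a closed pointed surface $(X,x)$ of genus $h$, let $\Omega(X)$ be the set of epimorphisms $\pi_1(X\ssm\{x\})\to G_0$ which take a loop around $x$ to an involution, modulo $\aut(G_0)$. As $G_0$ is perfect, the values of such an epimorphism on any fixed number of disjoint handles can be prescribed freely once $h$ is large. In particular, $|\Omega(X)|$ tends to infinity with $h$.

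\begin{lemma}\label{alt}
For large $h$, the mapping class group of $(X,x)$ and its subgroup $\pi_1(X,x)$ both act on $\Omega(X)$ as the alternating group.
\end{lemma}

\begin{proof}
Fix an involution $c$. By Hall's lemma, six distinct elements of $\Omega(X)$ give an epimorphism onto $G_0^6$ with boundary value $(c,\ldots,c)$. Since $H_2(G_0^6,\Z)=0$, Lemma~\ref{stable} shows that the action of the mapping class group is $6$-transitive. A finite $6$-transitive group contains the alternating group \cite{Cameron}, and $\GG_{h,1}$ is perfect for $h\geq3$. So the image is the alternating group.

It remains to see that the normal subgroup $\pi_1(X,x)$ acts non-trivially. Let $a,a'$ be the boundary curves of an annular neighborhood of a non-separating simple loop through $x$. They are non-separating and isotopic in $X$, so some element of $\pi_1(X,x)$ takes $a$ to $a'$. There is an element of $\Omega(X)$ which kills $a$. It does not kill $a'$, because $a$, $a'$ and the puncture $x$ bound a pair of pants.
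\end{proof}

Now let $(S,x)$ be any pointed oriented hyperbolic surface of finite type, with fundamental group $\Pi$. Let $\cA$ be its mapping class group, in which punctures may be permuted. For a finite index normal subgroup $K$ of $\Pi$, let $\cA_K\supseteq\Pi$ be its stabilizer. Let $X_K$ be the pointed closed surface obtained by filling in the punctures of the corresponding cover.

\begin{proposition}\label{transfer}
Suppose that $X_K$ has genus at least $2$. For infinitely many $N$, there is a homomorphism $\alpha\colon\cA_K\to A_N$ such that $\alpha(\Pi)=A_N$ and the stabilizer of $\Pi\cap\ker\alpha$ in $\cA$ is $\cA_K$.
\end{proposition}

\begin{proof}
For a prime $p$, let $K_p$ be the kernel of $K\to H_1(X_K,\Z/p)$. It is preserved by $\cA_K$. Taking lifts which fix the base point, we map $\cA_K$ to the pointed mapping class group of $X_{K_p}$. Under this map, $K_p$ goes onto the point-pushing subgroup. For large $p$, Lemma~\ref{alt} gives a homomorphism $\alpha_{K,p}$ from $\cA_K$ to the alternating group of $\Omega(X_{K_p})$, which is onto on $\Pi$. Its degree tends to infinity with $p$.

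Put $J_{K,p}:=\Pi\cap\ker\alpha_{K,p}$. The construction is natural, so $f(J_{K,p})=J_{f(K),p}$ for $f\in\cA$. The orbit of $K$ is finite. Thus it is enough to prove that $J_{K,p}\neq J_{K',p}$ for large $p$, whenever $K'\neq K$ lies in this orbit.

Choose $u\in K\ssm K'$. A non-trivial deck transformation of $X_{K'}$ acts non-trivially on $H_1(X_{K'},\Q)$, and $K\cap K'$ spans this space. So there is $v\in K\cap K'$ such that
$$w:=[u,v]\in[K,K]\cap K'$$
has non-zero class in $H_1(X_{K'},\Z)$. We show that a power of $w$ separates the two kernels.

Represent $w$ by an edge path of length $\ell$ in a fixed graph in $S$. For every $p$, it lifts to a closed path in $X_{K_p}$. Hence $w$ acts on $X_{K_p}$ by a homeomorphism supported in a regular neighborhood $Y$ of a connected graph with at most $\ell$ edges. Consider the fundamental groupoid of $Y\ssm\{x\}$, with one object on each component of $\partial Y$. It is generated by at most $2\ell+1$ arrows, so it has at most $|G_0|^{2\ell+1}$ functors to $G_0$. A power of the homeomorphism which fixes all these functors acts trivially on $\Omega(X_{K_p})$, by van Kampen's theorem. Therefore there is $B>0$, independent of $p$, with $w^B\in J_{K,p}$.

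Let $\widetilde X$ be the universal abelian cover of $X_{K'}$. It has one end and is not simply connected, so it is not planar. Choose a one-holed torus $Z\subset\widetilde X$. On the pointed surface $X_{K'_p}$, the element $w^B$ acts as $\sigma\circ d$. Here $\sigma$ is the deck translation by $\pm B[w]$, and $d$ drags the base point along a lift of $w^{\pm B}$ and is supported near that path. Replacing $B$ by a multiple, we arrange that $Z\cap\sigma Z=\emptyset$ in $\widetilde X$. Translating $Z$, we also arrange that both tori miss the path in $\widetilde X$.

For large $p$, the union of the tori and the path embeds in $X_{K'_p}$. There $w^B$ takes $Z$ to the disjoint handle $\sigma Z$. An element of $\Omega(X_{K'_p})$ which is trivial on $Z$ and non-trivial on $\sigma Z$ is moved by $w^B$. So $w^B\notin J_{K',p}$.
\end{proof}

\begin{theorem}\label{exact}
Let $2g-2+n>0$ and let $\Ld$ be a congruence subgroup of $\GG_{g,n}$. For infinitely many $N$, there is an epimorphism $\alpha\colon\Pi_{g,n}\to A_N$ such that $\Ld$ is the stabilizer of $\ker\alpha$ and acts on $A_N$ by inner automorphisms.
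\end{theorem}

\begin{proof}
Let $\widetilde\Ld$ be the inverse image of $\Ld$ in $\GG_{g,n+1}$. Choose a characteristic subgroup $K_0$ of finite index such that $\GG^{K_0}\subseteq\Ld$ and $X_{K_0}$ has genus at least $2$. Put $G:=\Pi_{g,n}/K_0$.

Choose distinct primes $p_s\equiv1\bmod|G|$, one for each $s\in G$. The cellular chains of the cover are free $G$-modules and $\chi(S_{g,n})<0$. Hence $H^1(K_0,\F_{p_s})$ contains a copy of $\F_{p_s}[G]$. Let $\omega_s\in\F_{p_s}^*$ have the same order $e$ as $s$, and put $v_s:=\sum_{j=0}^{e-1}\omega_s^{-j}s^j$ in this copy. Then $s$ is the only element of $G$ which takes $v_s$ to $\omega_sv_s$. Let $K_1:=\bigcap_s\ker v_s$, a normal subgroup of $K_0$.

If $f\in\GG_{g,n+1}$ preserves $K_1$, then it preserves the line spanned by each $v_s$, since the primes are distinct. So $f(s)$ acts on that line by $\omega_s$, and $f(s)=s$. Thus $f\in\widetilde\Ld$.

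Apply Proposition~\ref{transfer} to the covering surface with group $K_0$ and to its normal subgroup $K_1$. We get $J\lhd K_0$, with non-abelian simple quotient, whose stabilizer in $\GG_{g,n+1}$ lies in $\widetilde\Ld$. Put
$$K:=\bigcap_{\lambda\in\widetilde\Ld}\lambda(J).$$
This subgroup has finite index and is preserved by $\widetilde\Ld$. In particular, it is normal in $\Pi_{g,n}$. If $f\in\GG_{g,n+1}$ preserves $K$, then Hall's lemma in $K_0$ gives $f(J)=\lambda(J)$ for some $\lambda\in\widetilde\Ld$, whence $f\in\widetilde\Ld$. So the stabilizer of $K$ is exactly $\widetilde\Ld$.

Finally, apply Proposition~\ref{transfer} to $S_{g,n}$ and $K$. The resulting epimorphism extends to $\widetilde\Ld$, which therefore acts on $A_N$ by inner automorphisms.
\end{proof}

\section{Linear representations of surface groups}

From now on, a {\it module} is a finite dimensional representation over $\F_2$. A relation between group elements holds {\it on} $V$ if it holds between their images in $\GL(V)$. An automorphism $f$ {\it fixes} $V$ if $f(x)=x$ on $V$ for all $x$. A module built from $V$ has {\it polynomial size} if its dimension is bounded by a polynomial in $\dim V$ which depends only on the groups involved.

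For a finitely generated group $F$ and an $F$-module $U$, we define a module of polynomial size by
$$U^+:=U\oplus Z^1(F,U),\qquad x\cdot(u,c):=(xu+c(x),c).$$
If $x=y$ on $U^+$, then $c(x)=c(y)$ for every cocycle $c$. If $U$ is a module for a semidirect product $F\rtimes M$, then so is $U^+$: an element $f\in M$ acts by $(u,c)\mapsto(fu,{}^fc)$, where ${}^fc(x)=f\,c(f^{-1}xf)$.

\begin{lemma}\label{centralizer}
Let $F$ be a finitely generated free group. Let $x$ be either a member of a free basis, or the boundary loop in $F=\pi_1(\Sigma_h)$ with $h\geq1$. For every $F$-module $V$, there is a module $V'$ of polynomial size such that any $u\in F$ which commutes with $x$ on $V'$ acts on $V$ as a power of $x$.
\end{lemma}

\begin{proof}
First let $F=\langle x\rangle*A$. For $E\in\operatorname{End}(V)$, let $F$ act on $V\oplus V$ by
$$x\mapsto\begin{pmatrix}x&E\\0&x\end{pmatrix},\qquad a\mapsto\begin{pmatrix}a&0\\0&1\end{pmatrix}\quad(a\in A).$$
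Let $V'$ be the sum of these modules over a basis of $\operatorname{End}(V)$. Multiplying $u$ by a power of $x$, we may suppose that its exponent sum in $x$ is zero. On each summand it then acts by a matrix $\left(\begin{smallmatrix}u&Y\\0&1\end{smallmatrix}\right)$. Commutation with $x$ gives $(u-1)E=xY-Yx$. So $\operatorname{tr}((u-1)E)=0$ for all $E$, and $u=1$ on $V$.

In the second case, choose a subgroup $F'$ of index $2$. The corresponding cover has two boundary components, so $x$ belongs to a free basis of $F'$. Let $V_1$ be the $F'$-module given by the first case. Let $V_2$ be given by a homomorphism $F'\to\Z/3\subset\GL_2(\F_2)$ which does not kill $x$. Take for $V'$ the module induced from $V_1\oplus V_2$.

If $u$ commutes with $x$ on $V'$, then $uxu^{-1}=x$ on $V_1\oplus V_2$. For $u\notin F'$, the loops $uxu^{-1}$ and $x$ have opposite classes in $H_1(F',\Z)$, so they differ on $V_2$. Thus $u\in F'$, and the first case applies.
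\end{proof}

Let $W=F\rtimes\langle\iota\rangle$, with $\iota$ of order $2$. For an $F$-module $V$, let ${}^\iota V$ be the same space with $x$ acting as $\iota(x)$. Then $V\otimes{}^\iota V$ is a $W$-module, on which $\iota$ exchanges the factors.

\begin{lemma}\label{smith}
Let $T\neq0$ be a $W$-module on which $\iota$ acts trivially, and put $U:=V\otimes{}^\iota V\otimes T$. Suppose that
\begin{equation}\tag{$*$}
\text{every vector of $U^\iota$ is the value at $\iota$ of a cocycle $W\to U$.}
\end{equation}
If $\beta\in F$ satisfies $\iota(\beta)=\beta$ on the $F$-module $V\oplus U^+$, then $\beta=1$ on $V$. Condition $(*)$ holds whenever $\langle\iota\rangle$ is a free factor of $W$.
\end{lemma}

\begin{proof}
Let $v\in V$ and $0\neq e\in T$. Choose a cocycle with $c(\iota)=u:=v\otimes v\otimes e$. Then
$$c(\beta)=c(\iota\beta\iota)=u+\iota c(\beta)+\iota\beta u.$$
So $u+\beta u\in(1+\iota)U$, where $\beta u=\beta v\otimes\beta v\otimes\beta e$. For every linear form $\lambda$ on $V$, the map $\lambda\otimes\lambda\otimes\mathrm{id}\colon U\to T$ kills $(1+\iota)U$. Therefore $\lambda(v)^2e=\lambda(\beta v)^2\beta e$. Over $\F_2$, this forces $\lambda(\beta v)=\lambda(v)$. Hence $\beta v=v$.

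For the last assertion, a cocycle on a free product may be chosen independently on the factors. On $\langle\iota\rangle$ the only condition is $c(\iota)\in U^\iota$.
\end{proof}

For a closed surface the involution does not generate a free factor, and we use $T$ to restore $(*)$.

\begin{lemma}\label{closed}
Let $g\geq2$ and let $\iota\in\GG_{g,1}$ be a hyperelliptic involution. For every $\Pi_g$-module $V$, there is a $\Pi_g$-module $V'$ of polynomial size with the following property. If $\beta\in\Pi_g$, if $f\in\GG_{g,1}$ commutes with $\iota$, and if $\beta f$ fixes $V'$, then $\beta=1$ on $V$.
\end{lemma}

\begin{proof}
The group $W=\Pi_g\rtimes\langle\iota\rangle$ is generated by involutions $\iota_0=\iota,\iota_1,\ldots,\iota_{2g+1}$, subject to $\iota_0\cdots\iota_{2g+1}=1$. The element $\gamma:=\iota_3\iota_4$ represents a non-separating simple curve.

Let $\zeta$ be a root of unity of order $3^j$ and put $T:=\F_2(\zeta)$. Since $2$ is a primitive root modulo $3^j$, this field has degree $2\cdot3^{j-1}$ and has an automorphism $s$ which inverts $\zeta$. Let $\iota_2,\iota_3$ act on $T$ by $s$, let $\iota_4,\iota_5$ act by $s\zeta$, and let the other generators act trivially. Then $T$ is a $W$-module on which $\gamma$ acts by $\zeta$.

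Given a non-zero module $A$, choose $j$ with $\dim A<\dim T\leq3\dim A$, and write $T=T_A$. The eigenvalues of $\gamma$ on $A$ have smaller degree than $\zeta$. So $\gamma-1$ is invertible on $A\otimes T_A$.

Take first $A=V\otimes{}^\iota V$ and $U=A\otimes T_A$. Then
$$U^{\iota_3}+U^{\iota_4}\supseteq(\iota_3+\iota_4)U=\iota_3(1+\gamma)U=U.$$
Given $c(\iota_0)\in U^{\iota_0}$, we can therefore solve
$$c(\iota_0)=\iota_0\iota_1\iota_2\iota_3\big(c(\iota_3)+c(\iota_4)\big)$$
with $c(\iota_3)\in U^{\iota_3}$ and $c(\iota_4)\in U^{\iota_4}$. With value zero on the other generators, this defines a cocycle. So $(*)$ holds. Put $V_1:=V\oplus U^+$.

Next put $U_1:=V_1\otimes T_{V_1}$ and $V_2:=U_1^+$. We claim that an element $y\in\Pi_g$ which commutes with $\Pi_g$ on $V_2$ is trivial on $V_1$. For all cocycles $c\colon\Pi_g\to U_1$ and all $x\in\Pi_g$, the equality $c(yx)=c(xy)$ gives
$$(y-1)c(x)=(x-1)c(y).$$
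Choose standard generators $a_i,b_i$ with $a_1=\gamma$. The Fox derivative of $\prod[a_i,b_i]$ with respect to $b_1$ is $a_1b_1(1-a_1^{-1})b_1^{-1}$, which is invertible on $U_1$. So a cocycle can be prescribed freely on the generators other than $b_1$. Take $c(a_1)=0$ and $c(a_2)$ arbitrary. Setting $x=a_1$ gives $c(y)=0$. Setting $x=a_2$ then gives $y=1$ on $U_1$. Thus $y$ is a scalar on $V_1$, hence trivial there.

Let $V':=V_2\oplus{}^\iota V_2$. Its kernel is preserved by $\iota$. If $\beta f$ fixes $V'$, then so does
$$\iota(\beta f)\iota(\beta f)^{-1}=\iota(\beta)\beta^{-1}\in\Pi_g.$$
By the claim, $\iota(\beta)=\beta$ on $V_1$. Lemma~\ref{smith} now applies.
\end{proof}

For $g\geq2$, let $\widetilde\Pi_g$ be the fundamental group of the unit tangent bundle of $S_g$. It is generated by $a_i,b_i$ and a central element $z$, with $\prod[a_i,b_i]=z^{\pm(2g-2)}$, and $\widetilde\Pi_g/\langle z\rangle=\Pi_g$.

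\begin{lemma}\label{tangent}
For every $\widetilde\Pi_g$-module $V$, there is a $\Pi_g$-module $V'$ of polynomial size such that any $u\in\widetilde\Pi_g$ which is trivial on $V'$ acts on $V$ as a power of $z$.
\end{lemma}

\begin{proof}
Let $r=\dim V$, and decompose $V$ into its primary components for $z$. These are submodules. Suppose an eigenvalue $\lambda$ of $z$ has a generalized eigenspace of dimension $d$. Taking determinants in the defining relation gives $\lambda^{(2g-2)d}=1$. The unipotent part of $z$ has order less than $2r$. So $z$ has order at most $4gr^2$ on each component.

A finite system of congruences is solvable as soon as each pair of them is. It is therefore enough to treat each sum of at most two components and to add up the resulting modules. So we may suppose that $z$ has order $e\leq16g^2r^4$ on $V$.

Let $R$ be the Heisenberg group over $\Z/e$, with generators $X,Y$ and $Z=[X,Y]$. Map $\widetilde\Pi_g$ to $R$ by $a_1\mapsto X^{\pm(2g-2)}$, $b_1\mapsto Y$, $z\mapsto Z$, killing the other generators. Put
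$$V':=\F_2[R/\langle Z\rangle]\oplus(V\otimes\F_2[R])^z.$$
Suppose $u$ is trivial on $V'$. By the first summand, we may multiply $u$ by a power of $z$ so that it is trivial in $R$. It still fixes $\sum_{j=0}^{e-1}z^jv\otimes Z^j$ for every $v\in V$. Hence $uv=v$.
\end{proof}

\section{The hyperelliptic modular group}

We begin by recalling how the Birman sequence splits in the presence of a boundary. Let $\Sigma$ be a compact oriented surface with one boundary component and a base point $*$ on it. Choose interior points $x_1,x_2,\ldots$ and simple arcs $\delta_i$ from $*$ to $x_i$, meeting only at $*$. Let $M_i$ be the mapping class group of $\Sigma$ relative to $\partial\Sigma$ and $x_1,\ldots,x_i$. Put $F_i:=\pi_1(\Sigma\ssm\{x_1,\ldots,x_i\},*)$; here the subscript does not denote the rank.

The stabilizer of $\delta_i$ gives a section $t\colon M_{i-1}\to M_i$ of the forgetful map. The arc $\delta_i$ also identifies the group of pushes of $x_i$ with $F_{i-1}$. Let $y_i$ be the loop which follows $\delta_i$ and encircles $x_i$. Then
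\begin{equation}\label{split}
M_i=F_{i-1}\rtimes t(M_{i-1}),\qquad F_i=F_{i-1}*\langle y_i\rangle.
\end{equation}
In both decompositions $t(f)$ acts on $F_{i-1}$ as $f$, and it fixes $y_i$. For $\theta=\beta\,t(f)$ with $\beta\in F_{i-1}$, we have
\begin{equation}\label{arc}
\theta(\delta_i)\delta_i^{-1}=\beta^{\pm1}\quad\text{in }F_{i-1}.
\end{equation}
Consequently $\theta(y_i)=uy_iu^{-1}$, where $u\in F_i$ maps to $\beta^{\pm1}$ in $F_{i-1}$.

We take for $\Sigma$ the complement in $S_g$ of a small open disc around $P_1$. We may suppose that $\iota$ fixes $P_1$ and preserves the disc. Let $M_i^H\subseteq M_i$ be the inverse image of $H_g$, with $M_i^H=M_i$ for $g=1$.

\begin{theorem}\label{main}
Let $g\geq1$ and $2g-2+n>0$.
\begin{enumerate}
\item[(i)] For $n\geq1$, there is a constant $C=C(g,n)$ with the following property. For every normal level $\Ld$ of $H_{g,n}$ of index $m\geq2$, there is a representation
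$$\rho\colon\Pi_{g,n}\to\GL_r(\F_2),\qquad r\leq m^C,$$
such that $\Ld$ contains every element of $H_{g,n}$ represented by an automorphism $f$ of $\Pi_{g,n}$ with $\rho\circ f=\rho$. In particular, $H^{[r]}\subseteq\Ld$.
\item[(ii)] There are normal levels of arbitrarily large index $m$ which do not contain $H^{[r]}$ for any $r\leq\frac12m^{1/(4g^2)}$.
\item[(iii)] For every level $\Ld$ of $H_{g,n}$ and infinitely many $N$, there is an epimorphism $\alpha\colon\Pi_{g,n}\to A_N$ such that $\Ld$ is the stabilizer of $\ker\alpha$ in $H_{g,n}$ and acts on $A_N$ by inner automorphisms.
\end{enumerate}
\end{theorem}

For (i), put $Q:=H_{g,n}/\Ld$. Call a module {\it small} if its dimension is at most $m^C$, for some $C$ depending only on $g$ and $n$. We use a number of constructions of polynomial size which depends only on $g$ and $n$, so all modules below are small. The proof has two steps. The first deals with the surface $\Sigma$, and the second puts back the punctures.

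\begin{lemma}\label{core}
For every homomorphism $q\colon M_0^H\to Q$, there is a small $F_0$-module $L$ such that every $\phi\in M_0^H$ which fixes $L$ lies in $\ker q$.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_k$, with $k=2g+1$, be the fixed points of $\iota$ in $\Sigma$. Take the arcs $\delta_i$ to be lifts of a system of arcs in the disc $D:=\Sigma/\iota$. A pure braid $\psi$ on the $k$ branch points of $D$ has a lift to $\Sigma$ which fixes the boundary. Let $\psi_i\in M_i$ be its class.

The full twist $\tau$ is central in the pure braid group. Its lift agrees with $\iota$ outside a collar of $\partial\Sigma$, and $\tau_0^2$ is the boundary twist $z$. So conjugation by $\tau_i$ induces the involution $\iota$ on
$$F_{i-1}\cong\pi_1(\Sigma\ssm\{x_1,\ldots,x_{i-1}\},x_i).$$
The group $F_{i-1}\rtimes\langle\iota\rangle$ is the orbifold fundamental group of a punctured disc with cone points. It has $\langle\iota\rangle$ as a free factor, so Lemma~\ref{smith} applies with $T=\F_2$.

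\smallskip
{\it Construction of $L$.} For $1\leq i\leq k$, the group $M_i$ acts on the set $Y_i:=\Hom(F_{i-1},Q)\times Q$, of cardinality $m^{2g+i}$, by
$$x\cdot(\eta,a)=(\eta,\eta(x)a),\qquad t(f)\cdot(\eta,a)=(\eta\circ f^{-1},a).$$
We define $M_i$-modules by descending induction, starting from $V_k:=\F_2[Y_k]$. Let ${}^\tau V_i$ be the twist of $V_i$ by conjugation by $\tau_i$. Put
$$V_i':=V_i\oplus(V_i\otimes{}^\tau V_i)^+,\qquad V_{i-1}:=t^*V_i'\oplus\F_2[Y_{i-1}].$$
Here $(\ )^+$ is formed with respect to $F_{i-1}$, and the last summand is omitted for $i=1$.

Let $L$ be the sum of the following $F_0$-modules:
\begin{enumerate}
\item[(a)] the restrictions of the $V_i'$ along $F_0\subseteq F_{i-1}\subseteq M_i$;
\item[(b)] the group algebra of $H_1(\Sigma,\Z/2)$;
\item[(c)] for $g\geq2$, the $\Pi_g$-module obtained from $V_0\oplus\F_2[Q]$ by applying Lemma~\ref{tangent} and then Lemma~\ref{closed}.
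\end{enumerate}
In (c), the group $\widetilde\Pi_g$ acts as the kernel of $M_0^H\to H_g$.

\smallskip
{\it Approximation by a braid.} Let $\phi\in M_0^H$ fix $L$. We first find a pure braid $\psi$ such that
\begin{equation}\label{start}
\phi=\psi_0\ \text{ on }V_0,\qquad q(\phi)=q(\psi_0).
\end{equation}
By (b), $\phi$ acts trivially on homology modulo $2$. For $g=1$, the group $M_0$ is the braid group on three strands, and $\phi$ is itself a pure braid.

For $g\geq2$, the image of $\phi$ in $H_g$ fixes every Weierstrass point. By the Birman--Hilden theorem, and because $\tau$ maps to $\iota$, this image comes from a pure braid $\psi$. Thus $\phi=u\psi_0$ with $u\in\widetilde\Pi_g$. The image of $\psi_0$ in $\GG_{g,1}$ commutes with $\iota$. By (c) and Lemmas~\ref{closed} and~\ref{tangent}, we have $u=z^a$ on $V_0\oplus\F_2[Q]$ for some $a$. Replacing $\psi$ by $\tau^{2a}\psi$ gives (\ref{start}).

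\smallskip
{\it Induction on the Weierstrass points.} Write $\psi_i=\beta_i\,t(\psi_{i-1})$ and $\tau_i=\gamma_i\,t(\tau_{i-1})$, with $\beta_i,\gamma_i\in F_{i-1}$. We claim that, for $1\leq i\leq k$,
\begin{equation}\label{induction}
\beta_i=1\quad\text{and}\quad\psi_i=t^i(\phi)\quad\text{on }V_i.
\end{equation}
By induction, or by (\ref{start}) if $i=1$, we have $\psi_{i-1}=t^{i-1}(\phi)$ on $V_{i-1}$. Hence $t(\psi_{i-1})=t^i(\phi)$ on $V_i'$.

Conjugation by $t^i(\phi)$ acts on $F_{i-1}=F_0*\langle y_1,\ldots,y_{i-1}\rangle$ as $\phi$ on the first factor and trivially on the second. By (a), it follows that $t(\psi_{i-1})$ commutes with $F_{i-1}$ on $V_i'$. It also commutes with $t(\tau_{i-1})$, so it commutes with $\tau_i$ on $V_i'$. Since $\psi_i$ commutes with $\tau_i$, we get $\iota(\beta_i)=\beta_i$ on $V_i'$. Lemma~\ref{smith} gives $\beta_i=1$ on $V_i$, and (\ref{induction}) follows.

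\smallskip
{\it Conclusion.} As $V_i$ contains $\F_2[Y_i]$, the element $\beta_i$ is killed by every homomorphism $F_{i-1}\to Q$. Apply (\ref{split}) to the disc $D$ and write
$$\psi=b_k\,t(b_{k-1})\cdots t^{k-1}(b_1),$$
where $b_i$ is a push of the $i$-th branch point. By (\ref{arc}), the projection $\Sigma\to D$ takes $\beta_i$ to $b_i$. So each factor is the image of $\beta_i$ under a homomorphism from $F_{i-1}$ to the pure braid group, and is killed by every homomorphism from that group to $Q$. Therefore $q(\phi)=q(\psi_0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) We now use (\ref{split}) with $x_i=P_{i+1}$, for $1\leq i\leq n-1$. Then $F_{n-1}=\Pi_{g,n}$, and $H_{g,n}$ is the quotient of $M_{n-1}^H$ by the boundary twist. Let $q_i\colon M_i^H\to Q$ be the composite of $t^{n-1-i}$ with the projection to $Q$.

Let $L_0$ be the module which Lemma~\ref{core} gives for $q_0$. For $i\geq1$, let $F_i$ act on $\F_2[Q]$ through $F_i\to F_{i-1}\subset M_i^H$ and $q_i$. Apply Lemma~\ref{centralizer} to this module and the basis element $y_i$, and call the result $L_i$. Let $V$ be the sum of the pull-backs of $L_0,\ldots,L_{n-1}$ to $F_{n-1}$.

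Let $\partial\in F_{n-1}$ be the boundary loop. If $n\geq2$, it belongs to a free basis. So, for every $n\geq1$, Lemma~\ref{centralizer} applies to $V$ and $\partial$ and gives a module $V'$. Let $\rho$ be the representation on $V\oplus V'$.

Suppose that $h\in H_{g,n}$ is represented by an automorphism $f$ with $\rho\circ f=\rho$. A lift $\theta\in M_{n-1}^H$ of $h$ acts on $F_{n-1}$ as $f\circ\operatorname{inn}(u)$, for some $u$. Since $\theta(\partial)=\partial$, the element $u$ commutes with $\partial$ on $V'$. It therefore acts on $V$ as a power of $\partial$. The boundary twist acts as $\operatorname{inn}(\partial^{\pm1})$, so we may change the lift so that $\theta$ fixes $V$.

The image $\theta_i\in M_i^H$ of $\theta$ then fixes $L_i$. Write $\theta_i=\beta_i\,t(\theta_{i-1})$ and $\theta_i(y_i)=u_iy_iu_i^{-1}$, where $u_i$ maps to $\beta_i^{\pm1}$. The element $u_i$ commutes with $y_i$ on $L_i$. So it acts on $\F_2[Q]$ as a power of $y_i$, that is, trivially. Hence $q_i(\beta_i)=1$ for all $i\geq1$. By Lemma~\ref{core},
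$$q_{n-1}(\theta)=q_0(\theta_0)=1.$$
Thus $h\in\Ld$.

\smallskip
(ii) Let $\Ld$ be the kernel of the action of $H_{g,n}$ on $H_1(S_g,\Z/2^j)$. Choose a Dehn twist in $H_{g,n}$ about a non-separating curve. It has order $2^j$ modulo $\Ld$, so the index satisfies $2^j\leq m\leq2^{4g^2j}$. If $r\leq\frac12m^{1/(4g^2)}$, then $r\leq2^{j-1}$. The exponent $E$ of $\GL_r(\F_2)$ is then not divisible by $2^j$. The $E$-th power of the twist changes loops only by inserting $E$-th powers, so it lies in $H^{[r]}$. It does not lie in $\Ld$.

\smallskip
(iii) The level $\Ld$ contains some $H_{g,n}\cap\GG^K$. For $n\geq1$ this follows from (i), and for $n=0$ it is the congruence subgroup property proved in \cite[Theorem~1.4]{B2}. Then $\Ld\GG^K$ is a congruence subgroup of $\GG_{g,n}$ which meets $H_{g,n}$ in $\Ld$. Apply Theorem~\ref{exact} to it.
\end{proof}

\begin{corollary}
Let $g\geq1$ and $2g-2+n>0$.
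\begin{enumerate}
\item[(i)] The profinite completion of $H_{g,n}$ acts faithfully on the set of normal subgroups of $\Pi_{g,n}$ with alternating quotient.
\item[(ii)] Every normal level $\Ld$ equals the kernel of $H_{g,n}\to\out(\Pi_{g,n}/K)$, for an $H_{g,n}$-invariant normal subgroup $K$ whose quotient is a direct power of an alternating group.
\item[(iii)] Every connected finite \'etale cover of $\cH_{g,n}$ is a component of the stack of degree $N$ \'etale covers of $n$-punctured hyperelliptic curves with monodromy group $A_N$, for infinitely many $N$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{main}(iii), every open subgroup of the completion is a stabilizer. This gives (i).

For (ii), let $K$ be the intersection of the $H_{g,n}$-translates of $\ker\alpha$. By Hall's lemma, the quotient is a power of $A_N$. Being normal, $\Ld$ acts on each factor by inner automorphisms. An element outside $\Ld$ permutes the factors non-trivially.

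For (iii), the degree $N$ cover defined by $\alpha$ has no non-trivial automorphisms, and the stabilizer of its isomorphism class is $\Ld$. So its component is the cover of $\cH_{g,n}$ associated to $\Ld$.
\end{proof}

\end{document}
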